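\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\lc}{l.c.}
\newcommand{\cs}{C^{*}}
\newcommand{\Cr}{C^{*}_{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill $\blacksquare$\medskip}
\newenvironment{remark}{\noindent\textbf{Remark.}}{\medskip}

\begin{document}
\title{Twisting and extensions of $\cs$-simple locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For discrete groups, $\cs$-simplicity is preserved by group extensions and by
twisting with a $2$-cocycle. We show that both statements are false for locally
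compact groups. We construct a compactly generated unimodular $\cs$-simple group
$Q$, a $2$-cocycle on $Q$ with values $\pm1$ whose reduced twisted $\cs$-algebra
has a corner isomorphic to $C(\T)$, and an extension of $Q$ with discrete
$\cs$-simple kernel which is not $\cs$-simple. We also prove that the extension
property does hold when the quotient, instead of the kernel, is discrete.
\end{abstract}

\section{Introduction}

A locally compact (\lc{}) group is called \textit{$\cs$-simple} if its reduced
$\cs$-algebra is simple. Equivalently, every unitary representation which is
weakly contained in the regular one is weakly equivalent to it. The first example,
the free group on two generators, was found by R.T. Powers \cite{Pow} in 1975. For
about forty years, most new examples were obtained by refining his averaging
argument (see the survey of P. de la Harpe \cite{Har}), and some basic questions
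stayed out of reach. One of them was the \textit{extension problem}: if a normal
subgroup $N$ of $G$ and the quotient $G/N$ are $\cs$-simple, must $G$ be
$\cs$-simple?

For discrete groups, the subject was transformed by the theorem of M. Kalantar and
M. Kennedy \cite{KK}, which expresses $\cs$-simplicity in terms of the Furstenberg
boundary. With this tool, E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa
\cite{BKKO} solved the extension problem positively. Then R.S. Bryder and
M. Kennedy \cite{BK} proved a related permanence property: all the reduced twisted
group $\cs$-algebras of a discrete $\cs$-simple group are simple.

Much less is known in the non-discrete case. The existence of a non-discrete
$\cs$-simple group was itself a question in \cite{Har}. S. Raum \cite{Raum} showed
that such a group has to be totally disconnected. Y. Suzuki constructed examples as
increasing unions of open subgroups \cite{Suz1}, and later proved that there is no
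other local restriction \cite{Suz2}. The arguments of \cite{BKKO} and \cite{BK}
use the unit and the canonical tracial state of the reduced $\cs$-algebra, and both
are lost for non-discrete groups. To our knowledge, neither of the two permanence
properties has been decided for \lc{} groups.

Here we show that both of them fail, already for compactly generated unimodular
groups, and that the two failures have a common source. We construct a
$\cs$-simple group $Q=H\rtimes\Z$ and functions $\eps_m:H\to\{\pm1\}$, $m\in\Z$,
such that, on any compact subset of $H$, almost all the $\eps_m$ are
multiplicative. The product of their coboundaries is then a well defined
$2$-cocycle. Twisting by finitely many of these coboundaries changes nothing, while
twisting by all of them destroys simplicity. If one records the defect of
multiplicativity in a $\cs$-simple group instead of the circle, one gets an
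extension of $Q$ which is not $\cs$-simple.

The idea of twisting by an infinite product of coboundaries is borrowed from
K. De Commer \cite{DeC}, who used it to deform a compact quantum group into a
non-compact one. Our proof that $Q$ is $\cs$-simple combines Powers' averaging with
Suzuki's method \cite{Suz1}, \cite{Suz2} of localizing an ideal in a corner of an
open subgroup.

The paper is organized as follows. Section \ref{SectionPrel} contains the
notations, the known results that we use and the statements of our theorems. In
Section \ref{SectionQ} we construct the group $Q$ and prove that it is
$\cs$-simple. Section \ref{SectionTwist} deals with twisting and Section
\ref{SectionExt} with extensions. Two elementary lemmas on free subgroups are
postponed to the Appendix.

\section{Preliminaries and main results}\label{SectionPrel}

\subsection{Notations}

All \lc{} groups are second countable, ideals are closed and two-sided, and
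$\otimes$ is the minimal tensor product. ``Almost all'' means ``all but finitely
many''. A family of elements of a group is \textit{free} if it is a basis of a free
subgroup.

Let $G$ be a \lc{} group, $\lambda$ its left regular representation and $\Cr(G)$
its reduced $\cs$-algebra. The unitaries $\lambda(g)$ are multipliers of $\Cr(G)$,
so every ideal is invariant under $\Ad\lambda(g)$. If $G_0$ is an open subgroup, we
regard $\Cr(G_0)$ as a subalgebra of $\Cr(G)$.

For a compact open subgroup $L$, let $p_L=\int_L\lambda(k)\,dk\in\Cr(G)$, where
$dk$ has total mass $1$. Let $\xi_L\in L^2(G)$ be the normalized characteristic
function of $L$, and put $\tau_L(a)=\langle a\xi_L,\xi_L\rangle$. The right
translates of $\xi_L$ span a dense subspace of $p_LL^2(G)$, so $\tau_L$ is a
faithful state on $p_L\Cr(G)p_L$. If $G$ is totally disconnected, the $p_L$ form an
approximate unit of $\Cr(G)$ as $L$ decreases.

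\subsection{Twisted group $\cs$-algebras}

Let $\sigma:G\times G\to\T$ be a continuous normalized $2$-cocycle. The operators
$(\lambda_\sigma(g)\xi)(h)=\sigma(g,g^{-1}h)\xi(g^{-1}h)$ on $L^2(G)$ satisfy
$$\lambda_\sigma(g)\lambda_\sigma(h)=\sigma(g,h)\lambda_\sigma(gh).$$
The \textit{reduced twisted group $\cs$-algebra} $\Cr(G,\sigma)$ is the norm
closure of the set of operators $\int_G f(g)\lambda_\sigma(g)\,dg$, $f\in C_c(G)$.

\subsection{Known results}

We will use the following facts.

\begin{itemize}
\item[(A)] If $w_1,\dots,w_r$ is a basis of a free group, then
$\|\sum_i\lambda(w_i)\|\leq2\sqrt r$ \cite{AO}.
\item[(B)] The group $(\Z/2\Z)*\F_2$ is $\cs$-simple \cite{PS}.
\item[(C)] Let $G_0$ be an open normal subgroup of $G$. If $\Cr(G_0)$ is simple and
$\Ad\lambda(g)$ is an outer automorphism of $\Cr(G_0)$ for every $g\notin G_0$,
then $\Cr(G)$ is simple. This is Kishimoto's theorem on outer actions of discrete
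groups on simple $\cs$-algebras \cite{Kis}. When the extension does not split, one
first stabilizes the twisted action as in \cite{PR}.
\item[(D)] If $\Lambda$ is a normal subgroup of a discrete $\cs$-simple group, then
$\Cr(\Lambda)$ is simple \cite{BKKO}, and so is $\Cr(\Lambda,\omega)$ for every
$2$-cocycle $\omega$ on $\Lambda$ \cite{BK}.
\end{itemize}

\subsection{Main results}

Our main result is a negative solution of the extension problem for \lc{} groups.

\begin{theorem}\label{ThmExt}
There exist a compactly generated unimodular totally disconnected \lc{} group $G$
and a discrete normal subgroup $N$ of $G$ such that $N$ and $G/N$ are $\cs$-simple,
but $G$ is not $\cs$-simple.
\end{theorem}

The quotient $Q=G/N$ also gives a counterexample for twisting.

\begin{theorem}\label{ThmTwist}
There exist a compactly generated unimodular $\cs$-simple group $Q$, a locally
constant $2$-cocycle $\sigma:Q\times Q\to\{\pm1\}$ and a projection
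$p\in\Cr(Q,\sigma)$ such that
$$p\,\Cr(Q,\sigma)\,p\simeq C(\T).$$
In particular, $\Cr(Q,\sigma)$ is not simple.
\end{theorem}

In Theorem \ref{ThmExt} the kernel is discrete. The next result shows that the
quotient cannot be.

\begin{theorem}\label{ThmOpen}
Let $N$ be an open normal subgroup of a \lc{} group $G$. If $N$ and $G/N$ are
$\cs$-simple, then $G$ is $\cs$-simple.
\end{theorem}

\section{An iterated wreath product}\label{SectionQ}

\subsection{Construction}

Put $F=\{1,s\}\simeq\Z/2\Z$ and $\Gamma=F*\F_2$. Let $Y=\Gamma/F$, with base point
$o=F$. The stabilizer of $o$ in $\Gamma$ is $F$. We fix $y_0=aF$ with
$a\in\F_2\setminus\{1\}$, so that $y_0\neq o$ and $sy_0\neq y_0$.

For a set $Z$, denote by $Y^{(Z)}$ the set of maps $Z\to Y$ which take the value
$o$ at almost all points. Define $X_0=\emptyset$ and $X_{n+1}=Y^{(X_n)}$. Extending
maps by $o$, we get inductively inclusions $X_n\subset X_{n+1}$. The union $X$ of
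the $X_n$ is a countable set, and we have a canonical identification
$$X=Y^{(X)}.$$
Let $x_0\in X$ be the constant map with value $o$, so that $X_1=\{x_0\}$.

Let $\mathcal{B}$ be the group of maps $b:X\to\Gamma$ such that $b(x)\in F$ for
almost all $x$. The semidirect product $\mathcal{W}=\mathcal{B}\rtimes\Sym(X)$ acts
on $Y^{(X)}$. This gives a homomorphism
$$\rho:\mathcal{W}\to\Sym(X),\qquad
(\rho(b,\theta)\xi)(x)=b(x)\,\xi(\theta^{-1}x).$$
We define $H$ as the set of sequences
$g=(g_m,\theta^g_m)_{m\in\Z}\in\mathcal{W}^{\Z}$ such that
$$\theta^g_{m+1}=\rho(g_m,\theta^g_m)\quad\text{for all }m,\qquad
g_m\in F^X\quad\text{for almost all }m.$$
It is a subgroup of $\mathcal{W}^{\Z}$. We call $g_m(x)\in\Gamma$ the
\textit{label} of $g$ at $(m,x)$, and $m$ its \textit{level}. By definition,
\begin{equation}\label{EqProduct}
(gh)_m(x)=g_m(x)\,h_m\big((\theta^g_m)^{-1}x\big),
\end{equation}
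\begin{equation}\label{EqBase}
\theta^g_{m+1}x_0=x_0\quad\Longleftrightarrow\quad g_m\in F^X.
\end{equation}
Let $K$ be the subgroup of elements all of whose labels lie in $F$.

\begin{lemma}\label{LemLabels}
Every family in $\Gamma^{\Z\times X}$ with almost all entries in $F$ is the family
of labels of a unique element of $H$. With the product topology,
$K=F^{\Z\times X}$ is a profinite group, and the maps $g\mapsto\theta^g_mx$ are
locally constant on $K$.
\end{lemma}

\begin{proof}
Fix such a family, and choose $l$ such that all its entries of level $<l$ lie in
$F$. The permutations $\theta_m$ with $m>l$ are determined by $\theta_l$, so we
only have to consider $m\leq l$. For these $m$, the recursion reads
\begin{equation}\label{EqRec}
(\theta_m\xi)(\theta_{m-1}x)=g_{m-1}(\theta_{m-1}x)\,\xi(x),\qquad \xi,x\in X.
\end{equation}
Since $F$ fixes $o$, this formula associates with a permutation $\theta_{m-1}$ of
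$X_n$ a permutation $\theta_m$ of $X_{n+1}=Y^{(X_n)}$. Starting from
$X_0=\emptyset$, we obtain by induction on $n$, simultaneously for all $m\leq l$,
permutations of $X_n$ which extend each other. Their unions solve (\ref{EqRec}).
The same induction shows that any solution preserves each $X_n$ and coincides on it
with the one just constructed.

For $g\in K$, formula (\ref{EqRec}) holds for all $m$. It expresses $\theta^g_m\xi$
in terms of the points $\theta^g_{m-1}x$ and of the labels
$g_{m-1}(\theta^g_{m-1}x)$, where $x$ runs through the finite set on which
$\xi(x)\neq o$. By induction on $n$, the map $g\mapsto\theta^g_m\xi$ is locally
constant for every $\xi\in X_n$. Hence so is $g\mapsto(\theta^g_m)^{-1}x$. The
continuity of the group operations follows from (\ref{EqProduct}).
\end{proof}

Let $H(m)$ be the set of elements whose labels of level $<m$ are trivial. By
uniqueness, such an element $u$ satisfies $\theta^u_l=\mathrm{id}$ for all
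$l\leq m$. Thus $H(m)$ is a normal subgroup of $H$, each map $u\mapsto u_m(x)$ is a
homomorphism $H(m)\to\Gamma$, and
\begin{equation}\label{EqConj}
(gug^{-1})_m(x)=g_m(x)\,u_m\big((\theta^g_m)^{-1}x\big)\,g_m(x)^{-1},
\qquad g\in H,\ u\in H(m).
\end{equation}

Let $b:X\to\Gamma$ be equal to $1$ outside a finite set. We denote by $b^{(m)}$ the
element of $H$ whose labels are given by $b$ at level $m$ and are trivial
elsewhere. In particular, $\gamma^{(m,x)}$ denotes the element whose only possibly
non-trivial label is $\gamma$, at $(m,x)$. For a finite set $A\subset X$, consider
the open subgroup of $K$
$$K(m,A)=\{g\in K\mid\theta^g_mx=x\ \text{ and }\ g_m(x)=1\
\text{ for all }x\in A\}.$$

\begin{lemma}\label{LemNormalize}
If $b=1$ outside $A$, then conjugation by $b^{(m)}$ is a homeomorphism of $K(m,A)$
onto itself.
\end{lemma}

\begin{proof}
Put $c=b^{(m)}$ and take $g\in K(m,A)$. The element $(b,\mathrm{id})$ commutes with
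$(g_m,\theta^g_m)$ in $\mathcal{W}$, so $cgc^{-1}$ and $g$ have the same
components at all levels $\leq m$. For $l>m$, one has
$(cgc^{-1})_l=g_l\circ(\theta^c_l)^{-1}$. Therefore $cgc^{-1}\in K(m,A)$, and its
labels are obtained from those of $g$ by a fixed permutation of the coordinates.
The same holds for $c^{-1}$.
\end{proof}

Left multiplication by $\gamma^{(m,x)}$ multiplies the label at $(m,x)$ by
$\gamma$, keeps the other labels of level $\leq m$, and permutes the labels inside
each higher level. So $H$ is generated by $K$ and the elements $\gamma^{(m,x)}$. By
Lemma \ref{LemNormalize}, there is a unique group topology on $H$ for which the
profinite group $K$ is an open subgroup. It is totally disconnected, locally
compact and second countable, and the labels are locally constant functions on $H$.
The group $H$ is the increasing union of its open subgroups
$$H_n=\{g\in H\mid g_m\in F^X\ \text{ whenever }\ m<-n\ \text{ or }\ m\geq n\}.$$
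The shift of levels is an automorphism of $H$ which restricts to a homeomorphism of
$K$. We define
$$Q=H\rtimes\langle t\rangle,\qquad\langle t\rangle\simeq\Z,\qquad
(tgt^{-1})_m=g_{m-1}.$$

\begin{proposition}\label{PropQ}
The group $Q$ is compactly generated and unimodular.
\end{proposition}

\begin{proof}
Each of the generators $k\in K$, $t$ and $\gamma^{(m,x)}$ normalizes a compact open
subgroup, so $Q$ is unimodular.

Let $Q'$ be the subgroup generated by $K$, $t$ and the $\gamma^{(0,x_0)}$. It is
compactly generated, since $\Gamma$ is finitely generated. We show by induction on
$n\geq1$ that $Q'$ contains $\gamma^{(m,x)}$ for all $\gamma$, all $m$ and all
$x\in X_n$. For $n=1$, conjugate by the powers of $t$. Next, let $\xi\in X_{n+1}$.
Choose $b$, equal to $1$ outside a finite subset of $X_n$, such that
$b(x)o=\xi(x)$ for all $x$. Then $c=b^{(m-1)}$ belongs to $Q'$ and
$\theta^c_mx_0=\xi$. Hence $c\,\gamma^{(m,x_0)}c^{-1}=\gamma^{(m,\xi)}\in Q'$. We
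conclude that $Q'=Q$.
\end{proof}

\subsection{$\cs$-simplicity}

The goal of this subsection is the following result.

\begin{theorem}\label{ThmSimple}
The groups $H$ and $Q$ are $\cs$-simple.
\end{theorem}

We first show that a finite amount of information at level $n$ controls all the
lower levels.

\begin{lemma}\label{LemProper}
Let $L$ be an open subgroup of $K$. For every sufficiently large $n$, there is a
finite set $A\subset X$ such that every $g\in H_n$ for which $\theta^g_n$ fixes $A$
pointwise belongs to $L$.
\end{lemma}

\begin{proof}
For $x\in X$, let $\xi_x\in X=Y^{(X)}$ be the map equal to $y_0$ at $x$ and to $o$
elsewhere. For a finite set $B\subset X$, put $B^+=\{x_0\}\cup\{\xi_x\mid x\in B\}$.

Suppose that $\theta^g_{m+1}$ fixes $B^+$ pointwise. By (\ref{EqBase}),
$g_m\in F^X$. So $\theta^g_{m+1}\xi_x$ differs from $o$ exactly at the point
$\theta^g_mx$, where its value is $g_m(\theta^g_mx)y_0$. As $sy_0\neq y_0$, we
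obtain
\begin{equation}\label{EqDown}
g_m\in F^X,\qquad\theta^g_mx=x\quad\text{and}\quad g_m(x)=1
\quad\text{for all }x\in B.
\end{equation}

There is a finite set $B$ such that, for all large $n$, the group $L$ contains
every $g\in K$ whose labels are trivial on $[-n,n)\times B$. Define $B_{-n}=B$ and
$B_{m+1}=B\cup B_m^+$ for $-n\leq m<n$, and put $A=B_n$. Let $g\in H_n$ be such
that $\theta^g_n$ fixes $A$ pointwise. Applying (\ref{EqDown}) to $B_m$ for
$m=n-1,\dots,-n$ successively, we find that $g_m\in F^X$ and $g_m|_B=1$ for these
$m$. Thus $g\in K$, and then $g\in L$.
\end{proof}

The next lemma is the averaging step. It is important that the subgroup $L'$ does
not depend on the element which is averaged.

\begin{lemma}\label{LemAverage}
Let $L$, $n$ and $A$ be as in Lemma \ref{LemProper}, and put $L'=K(n,A)$. Then
$L'\subset L$ and, for every $a\in p_{L'}\Cr(H_n)p_{L'}$, the element
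$\tau_{L'}(a)p_{L'}$ belongs to the ideal of $\Cr(H)$ generated by $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemProper}, $L'\subset L$ and
\begin{equation}\label{EqLprime}
L'=\{g\in H_n\mid\theta^g_nx=x\ \text{ and }\ g_n(x)=1\ \text{ for all }x\in A\}.
\end{equation}
Fix $r\geq1$ and a free family $(y_{i,x})_{1\leq i\leq r,\ x\in A}$ in $\F_2$. Put
$y_{i,x}=1$ for $x\notin A$. Let $c_i\in H$ have the label $y_{i,x}$ at $(n,x)$,
for all $x$, and trivial labels at the other levels. Consider the contraction
$$\Phi_r(a)=\frac1r\sum_{i=1}^r\lambda(c_i)\,a\,\lambda(c_i)^*.$$
By Lemma \ref{LemNormalize}, $\lambda(c_i)$ commutes with $p_{L'}$. So, for
$g\in H_n$,
$$\Phi_r(\lambda(g)p_{L'})=\Big(\frac1r\sum_{i=1}^r\lambda(w_i)\Big)
\lambda(g)p_{L'},\qquad\text{where}\quad w_i=c_i\,g\,c_i^{-1}g^{-1}\in H(n).$$
If $g\in L'$, the left-hand side is equal to $p_{L'}$.

Suppose that $g\notin L'$. For $x\in A$, put $x'=(\theta^g_n)^{-1}x$ and
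$f=g_n(x)\in F$. By (\ref{EqLprime}), we can choose $x$ so that either $x'\neq x$,
or $x'=x$ and $f=s$. By (\ref{EqConj}),
$$(w_i)_n(x)=y_{i,x}\,f\,y_{i,x'}^{-1}\,f^{-1}.$$
In both cases, Lemma \ref{LemFree} shows that these $r$ elements of $\Gamma$ are
free. The map $u\mapsto u_n(x)$ is a continuous homomorphism from $H(n)$ to the
discrete group $\Gamma$, so Lemma \ref{LemNorm} gives
$\|\Phi_r(\lambda(g)p_{L'})\|\leq2/\sqrt r$.

We have proved that $\Phi_r(a)\to\tau_{L'}(a)p_{L'}$ in norm, as $r\to\infty$, for
$a=\lambda(g)p_{L'}$ with $g\in H_n$. The closed linear span of these elements
contains $p_{L'}\Cr(H_n)p_{L'}$, and the lemma follows.
\end{proof}

To pass from $H$ to $Q$, we need one more lemma.

\begin{lemma}\label{LemOuter}
For every $k\neq0$, the automorphism $\Ad\lambda(t^k)$ of $\Cr(H)$ is outer.
\end{lemma}

\begin{proof}
Put $L=K(0,\{x_0\})$ and $c_\gamma=\gamma^{(0,x_0)}$ for $\gamma\in\F_2$. These
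elements normalize $L$. Let $g=ht^k$ with $h\in H$, and consider
$$w_\gamma=c_\gamma\,g\,c_\gamma^{-1}g^{-1}
=\gamma^{(0,x_0)}\cdot h\,(\gamma^{-1})^{(k,x_0)}h^{-1}.$$
If $k>0$, the label of $w_\gamma$ at $(0,x_0)$ is $\gamma$. If $k<0$, its label at
$(k,\theta^h_kx_0)$ is the conjugate of $\gamma^{-1}$ by a fixed element of
$\Gamma$. In both cases a locally constant function takes infinitely many values on
$\{w_\gamma\}$, so this set is not relatively compact. Hence there are infinitely
many distinct cosets $c_\gamma\,g\,c_\gamma^{-1}L$.

Suppose that $\Ad\lambda(t^k)=\Ad u$ on $\Cr(H)$, for a unitary multiplier $u$ of
$\Cr(H)$. We let $u$ act on $L^2(Q)$, so that $u\in\lambda(H)''$. The unitary
$v=u^*\lambda(t^k)$ commutes with $\lambda(H)$ and with the right translations of
$Q$. Therefore $\xi=v\xi_L$ is a unit vector which is supported in $Ht^k$, is
constant on each coset $gL$, and is invariant under conjugation by all the
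$c_\gamma$. By the first paragraph, each value of $\xi$ is taken on infinitely many
cosets of $L$. This forces $\xi=0$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{ThmSimple}.} The algebras
$p_L\Cr(H_n)p_L$, where $n\geq1$ and $L$ is an open subgroup of $K$, form a
directed family with dense union in $\Cr(H)$. A non-zero ideal $J$ must intersect
one of them non-trivially. Indeed, otherwise the quotient map would be isometric on
each of them, hence on $\Cr(H)$. Let $a\neq0$ be a positive element of
$J\cap p_{L_0}\Cr(H_{n_0})p_{L_0}$.

Let $L$ be any open subgroup of $L_0$. Choose $n\geq n_0$, $A$ and $L'\subset L$ as
in Lemma \ref{LemAverage}. Then $a\in p_{L'}\Cr(H_n)p_{L'}$, and $\tau_{L'}(a)>0$
by faithfulness. Thus $p_{L'}\in J$, and so $p_L=p_Lp_{L'}\in J$. The ideal $J$
contains an approximate unit, and $J=\Cr(H)$.

So $H$ is $\cs$-simple. By Lemma \ref{LemOuter} and (C), so is $Q$.
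\hfill$\blacksquare$

\section{Twisting}\label{SectionTwist}

This section is devoted to the proof of Theorem \ref{ThmTwist}. For $m\in\Z$,
define the locally constant map
$$\chi_m:H\to\Gamma,\qquad\chi_m(g)=g_m(x_0).$$
Equations (\ref{EqProduct}) and (\ref{EqBase}) give
\begin{equation}\label{EqChi}
\chi_m(gh)=\chi_m(g)\chi_m(h)\quad\text{whenever}\quad g_{m-1}\in F^X.
\end{equation}
In particular, every $\chi_m$ restricts to a homomorphism $K\to F$, and to a
homomorphism $H_n\to F$ when $|m|>n$. Also $\chi_m(tgt^{-1})=\chi_{m-1}(g)$.

Put $e_m=s^{(m,x_0)}\in K$, so that $\chi_m(e_m)=s$ and $\chi_l(e_m)=1$ for
$l\neq m$. The next lemma is the key to both counterexamples.

\begin{lemma}\label{LemKey}
For every $g\in H\setminus K$, there exists $m\in\Z$ such that $ge_mg^{-1}\in K$
and $\chi_l(ge_mg^{-1})=1$ for all $l\in\Z$.
\end{lemma}

\begin{proof}
Let $m-1$ be the highest level at which $g$ has a label outside $F$, and put
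$e'=ge_mg^{-1}$. As $H(m)$ is normal, the labels of $e'$ of level $<m$ are trivial.
Its labels of level $\geq m$ lie in $F$, because those of $g$ and $e_m$ do. So
$e'\in K$, and $\chi_l(e')=1$ for $l<m$.

By (\ref{EqConj}), the only non-trivial label of $e'$ of level $m$ is located at
the point $\theta^g_mx_0$, which is different from $x_0$ by (\ref{EqBase}). Hence
$\chi_m(e')=1$.

Finally, let $l>m$. By (\ref{EqChi}), $\chi_l$ is a homomorphism on the subgroup
$\{h\in H\mid h_{l-1}\in F^X\}$. This subgroup contains $g$ and $e_m$, and
$\chi_l(e_m)=1$. Thus $\chi_l(e')=1$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{ThmTwist}.} By Proposition \ref{PropQ} and
Theorem \ref{ThmSimple}, $Q$ is compactly generated, unimodular and $\cs$-simple.
Let $\eps:\Gamma\to\{\pm1\}$ be the character which is trivial on $\F_2$ and sends
$s$ to $-1$. Put $\eps_m=\eps\circ\chi_m$ and
$$\sigma(g,h)=\prod_{m\in\Z}\eps_m(g)\,\eps_m(h)\,\eps_m(gh),\qquad g,h\in H.$$
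On $H_n\times H_n$, the factors with $|m|>n$ are identically $1$. Each factor is a
coboundary, so $\sigma$ is a locally constant normalized $2$-cocycle on $H$. It is
invariant under the shift, and therefore
$$\sigma(gt^k,ht^l)=\sigma(g,t^kht^{-k})$$
extends it to a locally constant $2$-cocycle on $Q$.

This cocycle is trivial on the subgroup $K\rtimes\langle t\rangle$. So
$p=\int_K\lambda_\sigma(k)\,dk$ is a projection of $\Cr(Q,\sigma)$. It commutes
with $\lambda_\sigma(t)$, it fixes $\xi_K$, and
$\lambda_\sigma(k)p=p\lambda_\sigma(k)=p$ for $k\in K$.

Let $g\in H\setminus K$. Take $m$ as in Lemma \ref{LemKey}, and put
$e'=ge_mg^{-1}$. Since $ge_m=e'g$,
$$\sigma(g,e_m)\,\sigma(e',g)=\prod_{l\in\Z}\eps_l(e_m)\,\eps_l(e')=-1.$$
This means that
$\lambda_\sigma(g)\lambda_\sigma(e_m)=-\lambda_\sigma(e')\lambda_\sigma(g)$.
Multiplying by $p$ on both sides, we get
$p\lambda_\sigma(g)p=-p\lambda_\sigma(g)p$, that is, $p\lambda_\sigma(g)p=0$.

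Put $u=\lambda_\sigma(t)p$. It is a unitary of $p\,\Cr(Q,\sigma)\,p$ and, for
$g\in H$ and $k\in\Z$,
$$p\lambda_\sigma(gt^k)p=\begin{cases}u^k&\text{if }g\in K,\\
0&\text{otherwise.}\end{cases}$$
Hence $u$ generates $p\,\Cr(Q,\sigma)\,p$. Moreover,
$\langle u^k\xi_K,\xi_K\rangle=0$ for all $k\neq0$, so the spectrum of $u$ is $\T$.
Thus $p\,\Cr(Q,\sigma)\,p\simeq C(\T)$. Since the corners of a simple $\cs$-algebra
are simple, $\Cr(Q,\sigma)$ is not simple. \hfill$\blacksquare$

\section{Extensions}\label{SectionExt}

\subsection{The counterexample}

By (\ref{EqChi}), for all $g,h\in H$ we have $\chi_m(gh)=\chi_m(g)\chi_m(h)$ for
almost all $m$. Therefore
$$E=\{(g,c)\in H\times\Gamma^{\Z}\mid c_m=\chi_m(g)\ \text{ for almost all }m\}$$
is a subgroup of $H\times\Gamma^{\Z}$. It is the increasing union of the subgroups
$$E_n=\{(g,c)\in E\mid g\in H_n,\ c_m=\chi_m(g)\ \text{ for }|m|>n\}
\simeq H_n\times\Gamma^{2n+1}.$$
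We give $E_n$ the product topology. Each inclusion $E_n\subset E_{n+1}$ is then a
homeomorphism onto an open subgroup, so $E$ becomes a totally disconnected \lc{}
group. It contains the compact open subgroup
$$\widehat K=\{(k,(\chi_m(k))_{m\in\Z})\mid k\in K\}\simeq K.$$
The simultaneous shift of $H$ and $\Gamma^{\Z}$ preserves $E$ and restricts to a
homeomorphism of $\widehat K$. We denote it again by $t$, and we put
$$G=E\rtimes\langle t\rangle,\qquad N=\{(1,c)\in E\}=\bigoplus_{m\in\Z}\Gamma.$$

\noindent\textit{Proof of Theorem \ref{ThmExt}.} The map $(g,c)t^k\mapsto gt^k$ is
a homomorphism from $G$ onto $Q$ with kernel $N$, and it maps $\widehat K$
homeomorphically onto $K$. So $N$ is a discrete normal subgroup and $G/N\simeq Q$.
By Theorem \ref{ThmSimple}, $G/N$ is $\cs$-simple. By (B), $\Cr(N)$ is an infinite
minimal tensor product of simple unital $\cs$-algebras, so $N$ is $\cs$-simple too.

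Since $G\to Q$ is a local isomorphism, $G$ is unimodular by Proposition
\ref{PropQ}. It is compactly generated, because $Q$ is, and because $N$ is
generated by the conjugates under the powers of $t$ of a single copy of $\Gamma$.

It remains to show that $\Cr(G)$ is not simple. Consider the open subgroup
$$P=\{(g,c)\in E\mid g\in K,\ c\in F^{\Z}\}=\widehat K\times\bigoplus_{m\in\Z}F$$
and its continuous character
$$\psi(g,c)=\prod_{m\in\Z}\eps(c_m)\,\eps_m(g).$$
Both $P$ and $\psi$ are invariant under $t$, and $\psi(e_m,1)=-1$ for all $m$. The
group $P$ is amenable, so the induced representation
$\pi=\mathrm{Ind}_P^G\,\psi$ is weakly contained in the regular representation.
Thus $\pi$ defines a non-zero representation of $\Cr(G)$. We will prove that it
vanishes on the non-zero projection $p_L$, where $L$ is the compact open subgroup
$$L=\{(g,c)\in P\mid c_m=\chi_m(g)\ \text{ for all }m\neq0\}.$$

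We claim that, for every $h\in G$, there exists $v\in L$ such that $h^{-1}vh\in P$
and $\psi(h^{-1}vh)=-1$. Write $h=(g,c)t^k$. If $g\notin K$, take $m$ as in Lemma
\ref{LemKey}. If $g\in K$, take $m=0$. In both cases $ge_mg^{-1}\in K$, and
$\chi_l(ge_mg^{-1})=1$ for all $l\neq0$. In the second case, this holds because
$\chi_l$ is a homomorphism on $K$. So $v=(ge_mg^{-1},1)$ belongs to $L$, and
$$h^{-1}vh=t^{-k}(e_m,1)t^k=(e_{m-k},1).$$
This proves the claim.

The space of $\pi$ consists of functions $\xi$ on $G$ such that
$\xi(hq)=\psi(q)^{-1}\xi(h)$ for $h\in G$ and $q\in P$, and $G$ acts on it by left
translations. If $\xi$ is invariant under $L$, the claim gives, for every $h\in G$,
$$\xi(h)=\xi(vh)=\xi(h\cdot h^{-1}vh)=-\xi(h).$$
Hence $\xi=0$, and $\pi(p_L)=0$. The kernel of $\pi$ is a non-zero proper ideal of
$\Cr(G)$. \hfill$\blacksquare$\medskip

\begin{remark}
We do not know whether the extension in Theorem \ref{ThmExt} can be chosen to be a
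semidirect product.
\end{remark}

\subsection{Discrete quotients}

We now reduce the case of a discrete quotient to the theorems on discrete groups
recalled in (D).\medskip

\noindent\textit{Proof of Theorem \ref{ThmOpen}.} Put $A=\Cr(N)$, and let $M(A)$ be
its multiplier algebra. Let $G_0$ be the set of $g\in G$ such that $\Ad\lambda(g)$
is inner on $A$. This is a normal subgroup of $G$ which contains $N$. Put
$\Lambda=G_0/N$.

For $\gamma\in\Lambda$, choose a representative $g_\gamma\in G_0$ and a unitary
$u_\gamma\in M(A)$ which implements $\Ad\lambda(g_\gamma)$ on $A$, with $g_1=1$ and
$u_1=1$. The unitaries $v_\gamma=u_\gamma^*\lambda(g_\gamma)$ commute with $A$. So
$v_\gamma v_{\gamma'}v_{\gamma\gamma'}^*$ is a central element of $M(A)$. As $A$ is
simple, it is a scalar $\omega(\gamma,\gamma')$, and $\omega$ is a $2$-cocycle on
$\Lambda$. The algebra $\Cr(G_0)$ is the closed linear span of the spaces
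$Av_\gamma$. In the decomposition
$$L^2(G_0)=\bigoplus_{\gamma\in\Lambda}v_\gamma L^2(N)
\simeq L^2(N)\otimes\ell^2(\Lambda),$$
an element $a\in A$ acts as $a\otimes1$, and $v_\gamma$ acts as
$1\otimes\lambda_\omega(\gamma)$. Therefore
$$\Cr(G_0)\simeq A\otimes\Cr(\Lambda,\omega).$$
The group $\Lambda$ is normal in the discrete $\cs$-simple group $G/N$. By (D),
both factors are simple, and hence $\Cr(G_0)$ is simple.

Let $g\in G$, and suppose that $\Ad\lambda(g)$ is implemented on $\Cr(G_0)$ by a
unitary multiplier $w$. For some state $\varphi$ on $\Cr(\Lambda,\omega)$, the
slice $w_0=(\mathrm{id}\otimes\varphi)(w)\in M(A)$ is non-zero. It satisfies
$w_0a=\lambda(g)a\lambda(g)^*w_0$ for all $a\in A$. Then $w_0^*w_0$ and $w_0w_0^*$
are central in $M(A)$, so they are scalars. Thus $w_0$ is a multiple of a unitary
which implements $\Ad\lambda(g)$ on $A$, and $g\in G_0$. We conclude by (C) that
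$\Cr(G)$ is simple. \hfill$\blacksquare$

\section{Appendix}

We prove here the two facts that were used in Lemma \ref{LemAverage}. Recall that
$\Gamma=F*\F_2$ and $F=\{1,s\}$.

\begin{lemma}\label{LemFree}
Let $(a_1,\dots,a_r,b_1,\dots,b_r)$ be a free family in $\F_2$, and let $f\in F$.
Then the families $(a_i)_i$, $(a_i\,f\,b_i^{-1}f^{-1})_i$ and
$(a_i\,s\,a_i^{-1}s^{-1})_i$ are free in $\Gamma$. The assertion for the first and
the third family only requires $(a_1,\dots,a_r)$ to be free.
\end{lemma}

\begin{proof}
The first assertion is trivial. Let $\F$ be the subgroup generated by the $a_i$ and
the $b_i$. The subgroup of $\Gamma$ generated by $F$ and $\F$ is $F*\F$. The
homomorphism $F*\F\to\F$ which kills $s$ and the $b_i$, and fixes the $a_i$, maps
the second family to the first one. So the second family is free. Finally, the
kernel of $F*\F_2\to F\times\F_2$ is the free group with basis
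$\{asa^{-1}s^{-1}\mid a\in\F_2\setminus\{1\}\}$ (see \cite{Ser}, I.1.3), and the
third family is a part of this basis.
\end{proof}

\begin{lemma}\label{LemNorm}
Let $S$ be a subgroup of a \lc{} group $G$, and let $\ell$ be a continuous
homomorphism from $S$ to a discrete group. If $w_1,\dots,w_r\in S$ and the family
$(\ell(w_i))_i$ is free, then $\|\sum_i\lambda(w_i)\|\leq2\sqrt r$.
\end{lemma}

\begin{proof}
The $w_i$ freely generate a subgroup $D$ on which $\ell$ is injective. As
$\ker\ell$ is open in $S$, the subgroup $D$ is discrete, and hence closed in $G$.
The restriction of $\lambda$ to $D$ is therefore a multiple of the regular
representation of $D$, and we can apply (A).
\end{proof}

\end{document}
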